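\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\aisle}{aisle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\TFT}{\mathcal{TFT}}
\newcommand{\lMod}{\text{-}\mathrm{Mod}}
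\newcommand{\lperp}{{}^{\bot_0}}

\title[Locally Coherent Thomason Hearts]{A Short Proof of the Recursive Criterion for Locally Coherent Thomason Hearts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D30, 18E10, 18E40, 18G80}
\keywords{Torsion pair, t-structure, Thomason filtration, locally coherent, Grothendieck category}

\begin{document}

\begin{abstract}
Martini and Parra \cite{MP21} characterised, by five conditions of a recursive nature, the Thomason filtrations of finite length of a commutative ring whose heart is a locally coherent Grothendieck category. We give a short proof of their theorem. It uses one torsion pair and one adjunction, and it needs neither TTF triples nor homotopy colimits. The argument applies to every weakly bounded below filtration, and it includes a direct proof that the two hearts of such a filtration agree.
\end{abstract}
\maketitle

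\section*{Introduction}

A locally finitely presented Grothendieck category is locally coherent when its finitely presented objects are closed under kernels. For a module category this means that the ring is coherent. For the heart of a t-structure \cite{BBD82} the property is harder to detect, because kernels are computed through truncations. By a theorem of Saor\'\i n and \v S\v tov\'\i\v cek \cite{SS20}, every compactly generated t-structure has a locally finitely presented Grothendieck heart, so for these t-structures kernels are the only obstacle. Local coherence of hearts has been studied in \cite{Sao17} under a restriction hypothesis, and in \cite{PSV19} for Happel--Reiten--Smal\o\ t-structures.

Over a commutative ring, compactly generated t-structures are classified by the Thomason filtrations of the spectrum (see \cite{AJS10} for noetherian rings and \cite{Hrb20} in general). Martini and Parra \cite[Theorem~6.8]{MP21} determined when the heart $\cH$ of a filtration of finite length is locally coherent: the heart of a shorter filtration must be so, and four further conditions govern how it sits inside $\cH$. Their proof, the only one we know of, has three stages. The smaller heart is shown to be a TTF class of finite type, with the help of homotopy colimits. Local coherence is characterised for Grothendieck categories containing such a class. Finally, the kernel of an epimorphism between torsion objects is analysed through the kernel, image and cokernel of an associated map of modules.

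We reprove the theorem (Theorem~\ref{t:main}) by means of two observations. First, the kernel of an epimorphism is unchanged by pullback. As in Schanuel's lemma, this lets us replace a torsion object by the one appearing in the hypotheses, so the kernel never has to be computed, and a single torsion pair is enough. Second, the lowest cohomology functor of $\cH$ has a left adjoint, whose counit yields both the torsion pair and the exact sequences occurring in the statement.

No result of \cite{MP21} is assumed, but several of its ideas are kept: the torsion pair, the computations in Lemmas~\ref{l:adjunction}(ii) and~\ref{l:counit}(ii), and the use of the Five Lemma to compare direct limits. The constraints on the lowest cohomology in Lemma~\ref{l:adjunction}(i) go back to \cite[Lemma~4.2]{PS17}. Related gluing theorems were recently obtained by Dusman and Pavlov \cite{DP26}. Their two main sufficient conditions for local coherence require the subcategory to be locally noetherian or its reflection functor to be exact; neither is assumed here.

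The sections are arranged as follows. Section~\ref{s:prel} fixes the notation and states the general results we quote. Section~\ref{s:criterion} proves a criterion for local coherence in the presence of a torsion pair. Section~\ref{s:filtrations} shows that the two hearts of a weakly bounded below filtration are equal, and describes the smaller hearts inside them. Section~\ref{s:main} studies the adjunction and deduces the theorem.

\section{Preliminaries}\label{s:prel}

Subcategories are full. The symbols $\cS^{\bot_0}$ and $\lperp\cS$ denote the right and left $\Hom$-orthogonals of a class $\cS$.

\subsection{Grothendieck categories}
Let $\cC$ be a locally finitely presented Grothendieck category, and let $\cX\subseteq\cC$ be closed under direct limits. A functor $F$ on $\cC$ \emph{commutes with direct limits in $\cX$} if the comparison map $\varinjlim F(X_i)\to F(\varinjlim X_i)$ is bijective for every direct system $(X_i)$ in $\cX$. We write $\fp(\cX)$ for the class of $M\in\cX$ such that $\Hom_\cC(M,-)$ has this property. The following facts are standard; see \cite[Proposition~1.6, Corollary~1.8]{PSV19} and \cite[Proposition~3.5(2)]{Sao17}.

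\begin{enumerate}
\item[(G1)] The class $\fp(\cC)$ is closed under cokernels, summands and extensions.
\item[(G2)] For $M\in\fp(\cC)$, the comparison maps of $\Ext^1_\cC(M,-)$ are injective. They are bijective if $\cC$ is locally coherent.
\end{enumerate}

\noindent To prove that $\cC$ is locally coherent, it suffices to show that \emph{epimorphisms} in $\fp(\cC)$ have finitely presented kernels. Indeed, for any $f\colon N\to M$ in $\fp(\cC)$, one applies this to $M\to\Coker f$ and then to $N\to\im f$.

\subsection{Torsion pairs}
A \emph{torsion pair} $(\cX,\cY)$ in $\cC$ consists of subcategories with $\Hom_\cC(\cX,\cY)=0$ such that each $M\in\cC$ lies in an exact sequence
\[
0\longrightarrow xM\longrightarrow M\longrightarrow yM\longrightarrow0,\qquad xM\in\cX,\quad yM\in\cY .
\]
It is \emph{of finite type} if $\cY$ is closed under direct limits. In that case $x$ and $y$ commute with direct limits, since these are exact and $\cX$ is closed under them too. It \emph{restricts to $\fp(\cC)$} if $x$ and $y$ preserve $\fp(\cC)$.

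\begin{lem}\label{l:fp}
If $(\cX,\cY)$ is of finite type and restricts to $\fp(\cC)$, then $\fp(\cX)=\cX\cap\fp(\cC)$ and $\fp(\cY)=\cY\cap\fp(\cC)$.
\end{lem}
\begin{proof}
Write $P\in\fp(\cX)$ as $\varinjlim N_i$ with $N_i\in\fp(\cC)$. Then $P=\varinjlim xN_i$, so $P$ is a summand of some $xN_i\in\fp(\cC)$. The other inclusion is clear. For $\cY$, replace $x$ by $y$.
\end{proof}

\subsection{t-structures}
Let $R$ be a commutative ring and $\cD$ its unbounded derived category, with standard truncations $\tau$. We often use that
\begin{equation}\label{e:standard}
\Hom_\cD(X,Y)\cong\Hom_R(H^mX,H^mY)\qquad(X\in\cD^{\le m},\ Y\in\cD^{\ge m}).
\end{equation}

A t-structure with aisle $\cU$ has heart $\cH=\cU\cap\cU[1]^{\bot_0}$ and a cohomological functor $H_\cH\colon\cD\to\cH$ \cite{BBD82}. The short exact sequences of $\cH$ are the triangles with vertices in $\cH$, and $\Ext^1_\cH(M,N)\cong\Hom_\cD(M,N[1])$. For $X\in\cU$, the object $H_\cH(X)$ is determined by a triangle
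\begin{equation}\label{e:truncation}
X'\longrightarrow X\longrightarrow H_\cH(X)\overset{+}{\longrightarrow},\qquad X'\in\cU[1],\quad H_\cH(X)\in\cH .
\end{equation}
Hence $\Hom_\cH(H_\cH(X),M)\cong\Hom_\cD(X,M)$ for $M\in\cH$, and $H_\cH(X)=0$ exactly when $X\in\cU[1]$.

Let $\cS$ be a set of compact objects. The smallest subcategory $\cU=\aisle\cS$ containing $\cS$ and closed under $[1]$, extensions and coproducts is an aisle, and $\cU^{\bot_0}=\bigcap_{i\ge0}\cS[i]^{\bot_0}$ \cite[\S3]{AJSo03}. In particular, the coproducts of its heart $\cH$ are those of $\cD$. We quote two results.

\begin{enumerate}
\item[(D1)] $\cH$ is a locally finitely presented Grothendieck category, and $\fp(\cH)$ consists of the objects $H_\cH(S)$ with $S\in\cU$ compact \cite[Theorem~8.31]{SS20}.
\item[(D2)] A morphism from a compact object to an object of the localising subcategory generated by $\cS$ factors through an object of the thick subcategory generated by $\cS$ \cite[Theorem~4.3.3]{Nee01}.
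\end{enumerate}

\section{Local coherence from a torsion pair}\label{s:criterion}

The following criterion takes the place of both \cite[Theorem~2.1]{MP21} and the analysis of kernels in the proof of \cite[Theorem~6.8]{MP21}.

\begin{thm}\label{t:criterion}
Let $\cC$ be a locally finitely presented Grothendieck category, and let $(\cX,\cY)$ be a torsion pair of finite type which restricts to $\fp(\cC)$. Then $\cC$ is locally coherent provided that:
\begin{enumerate}
\item[(i)] $\fp(\cY)$ is closed under kernels;
\item[(ii)] each $P\in\fp(\cX)$ lies in an exact sequence $0\to L\to Q\to P\to0$ in $\fp(\cC)$ such that $\Ext^1_\cC(Q,-)$ commutes with direct limits in $\cX$ and with direct limits in $\cY$.
\end{enumerate}
\end{thm}
\begin{proof}
We use (G1) and Lemma~\ref{l:fp} freely.

\smallskip\noindent
\emph{Claim. If $0\to K\to N\to P\to0$ is exact, with $N\in\fp(\cC)$ and $P\in\fp(\cX)$, then $\Hom_\cC(K,-)$ commutes with direct limits in $\cX$ and with direct limits in $\cY$.}

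\smallskip
Pull back along $Q\to P$ to get $0\to K\to\tilde N\to Q\to0$. The object $\tilde N$ is an extension of $N$ by $L$, so it is finitely presented. Consider the exact sequence
\[
\Hom(Q,-)\to\Hom(\tilde N,-)\to\Hom(K,-)\to\Ext^1(Q,-)\to\Ext^1(\tilde N,-).
\]
For a direct system in $\cX$ or in $\cY$, the first, second and fourth comparison maps are bijective, and the fifth is injective by (G2). The Five Lemma proves the Claim.

\smallskip
Now let $f\colon N\to M$ be an epimorphism in $\fp(\cC)$, with kernel $K$. The subobject $f^{-1}(xM)$ of $N$ is an extension of $\Ker(yf)$ by $xN$, so it is finitely presented by~(i). Since $f^{-1}(xM)\to xM$ is an epimorphism with the same kernel $K$, we may assume that $M\in\fp(\cX)$.

On $\cY$ we have $\Hom_\cC(yK,-)\cong\Hom_\cC(K,-)$, so the Claim gives $yK\in\fp(\cY)$. Therefore $N/xK$, being an extension of $M$ by $yK$, is finitely presented. Its subobject $xN/xK$ lies in $\cX$ and has quotient $yN\in\cY$, so it equals $x(N/xK)$. The Claim thus applies to
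\[
0\longrightarrow xK\longrightarrow xN\longrightarrow x(N/xK)\longrightarrow0
\]
and gives $xK\in\fp(\cX)$. Both $xK$ and $yK$ are finitely presented, hence so is $K$.
\end{proof}

\section{Thomason filtrations and their hearts}\label{s:filtrations}

A \emph{Thomason filtration} is a decreasing sequence $(\Phi(n))_{n\in\Z}$ of subsets of $\Spec R$, each a union of sets $V(J)$ with $J$ finitely generated. It is \emph{weakly bounded below $m$} if $\Phi(n)=\Phi(m)$ for all $n\le m$.

Let $\cB_n$ be the set of finitely generated ideals $J$ with $V(J)\subseteq\Phi(n)$; it is closed under products. The modules supported in $\Phi(n)$ form the torsion class of a torsion pair $(\cT_n,\cF_n)$ in $R\lMod$, and each element of such a module is killed by some $J\in\cB_n$ \cite[Theorem~2.2]{GP08}.

Let $K(J)$ be the Koszul complex on a finite generating sequence of $J$. It is compact, it lies in $\cD^{\le0}$, it has $H^0K(J)=R/J$, and $J$ kills its identity morphism in $\cD$. The filtration determines two aisles,
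\begin{align*}
\cU&=\aisle\{K(J)[-n]\mid n\in\Z,\ J\in\cB_n\},\\
\cU^\#&=\{M\in\cD\mid H^nM\in\cT_n\text{ for all }n\in\Z\},
\end{align*}
whose hearts we denote by $\cH$ and $\cH^\#$. By \cite[Lemma~3.6]{HHZ21},
\begin{equation}\label{e:HHZ}
\cU\subseteq\cU^\#\qquad\text{and}\qquad\cU\cap\cD^+=\cU^\#\cap\cD^+ .
\end{equation}

The next statement is \cite[Proposition~3.7(i), Theorem~5.2(ii)]{MP21}. Bounding $\cH$ first avoids any comparison of generators.

\begin{prop}\label{p:bounded}
If $\Phi$ is weakly bounded below $m$, then $\cH\subseteq\cD^{\ge m}$ and $\cH=\cH^\#$.
\end{prop}
\begin{proof}
Let $M\in\cH$, $j<m$ and $f\colon R[-j]\to M$. Since $\cB_n\subseteq\cB_m$ for all $n$, (D2) factors $f$ through an object $C$ of the thick subcategory generated by the $K(I)$ with $I\in\cB_m$. If ideals $I$ and $I'$ kill the identities of two vertices of a triangle, then $II'$ kills that of the third. Hence some $J=(a_1,\dots,a_r)\in\cB_m$ kills the identity of $C$.

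The Koszul complex on $a_1,\dots,a_i$ is the cone of multiplication by $a_i$ on the one on $a_1,\dots,a_{i-1}$. So $R[-j]\to C$ extends, one generator at a time, to $K(J)[-j]\to C$. But $J\in\cB_m=\cB_{j+1}$, whence $K(J)[-j]\in\cU[1]$. Thus $f=0$, and $M\in\cD^{\ge m}$.

For $X\in\cU^\#[1]$ we now get $\Hom_\cD(X,M)\cong\Hom_\cD(\tau^{\ge m}X,M)=0$, because $\tau^{\ge m}X\in\cU[1]$ by \eqref{e:HHZ}. So $\cH\subseteq\cH^\#$. Conversely, let $M\in\cH^\#$. Then $\tau^{<m}M\in\cU^\#[1]$, so the map $\tau^{<m}M\to M$ is zero and $M\in\cD^{\ge m}$. Now \eqref{e:HHZ} gives $M\in\cH$.
\end{proof}

For $k\in\Z$, the filtration $\Phi_k(n)=\Phi(\max\{n,k\})$ is weakly bounded below $k$. Let $\cU_k\subseteq\cU$ be its compactly generated aisle, and let $\cH_k$ be the corresponding heart.

\begin{prop}\label{p:subhearts}
For every Thomason filtration $\Phi$ and every $k\in\Z$:
\begin{enumerate}
\item[(i)] $\cH_k=\cH\cap\cD^{\ge k}$, and the inclusion $\cH_k\to\cH$ is exact and preserves colimits;
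\item[(ii)] $H_\cH(X)\in\cH_k$ for all $X\in\cU\cap\cD^{\ge k}$;
\item[(iii)] $\fp(\cH_k)=\cH_k\cap\fp(\cH)$.
\end{enumerate}
\end{prop}
\begin{proof}
(i)\enspace By Proposition~\ref{p:bounded}, $\cH_k\subseteq\cD^{\ge k}$. By \eqref{e:HHZ}, $\cU$ and $\cU_k$ contain the same objects of $\cD^{\ge k}$. So do $\cU[1]^{\bot_0}$ and $\cU_k[1]^{\bot_0}$: the generators $K(J)[-n]$ with $n\ge k$ are the same for both aisles, while the others lie in $\cD^{<k}$. This proves the equality. In both hearts, short exact sequences and coproducts are computed in $\cD$, which gives the rest.

(ii), (iii)\enspace For $X\in\cU_k$, the triangle \eqref{e:truncation} for $\cU_k$ is also one for $\cU$. Hence $H_\cH(X)\cong H_{\cH_k}(X)$. This gives (ii), since $\cU\cap\cD^{\ge k}\subseteq\cU_k$. Together with (D1), it also gives $\fp(\cH_k)\subseteq\fp(\cH)$. The remaining inclusion in (iii) follows from (i).
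\end{proof}

\section{Weakly bounded below Thomason filtrations}\label{s:main}

From now on, $\Phi$ is weakly bounded below $m$. Following \cite{MP21}, put
\[
\TFT_m=\cT_m\cap\cF_{m+1}\cap\Ker\Ext^1_R(\cT_{m+2},-).
\]
For $B\in\cT_m$ we have $B[-m]\in\cU$ by \eqref{e:HHZ}. Define functors
\[
W\colon\cT_m\to\cH,\quad WB=H_\cH(B[-m]),\qquad\text{and}\qquad h\colon\cH\to\cT_m,\quad hM=H^mM .
\]
Since $\cH\subseteq\cD^{\ge m}$, we obtain from \eqref{e:standard} and \eqref{e:truncation} an adjunction
\begin{equation}\label{e:adjunction}
\Hom_\cH(WB,M)\cong\Hom_\cD(B[-m],M)\cong\Hom_R(B,hM).
\end{equation}
Its counit $\varepsilon_M\colon WhM\to M$ is the image under $H_\cH$ of the first map in the standard triangle
\begin{equation}\label{e:triangle}
(hM)[-m]\longrightarrow M\longrightarrow\tau^{>m}M\overset{+}{\longrightarrow}.
\end{equation}

\begin{lem}\label{l:adjunction}
The following hold.
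\begin{enumerate}
\item[(i)] The functor $h$ takes values in $\TFT_m$ and commutes with direct limits.
\item[(ii)] For $B\in\TFT_m$, the unit $B\to hWB$ is an isomorphism.
\item[(iii)] $\TFT_m$ is closed under direct limits in $R\lMod$. A module $B\in\TFT_m$ belongs to $\fp(\TFT_m)$ if and only if $WB\in\fp(\cH)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i)\enspace Let $M\in\cH$. If $T\in\cT_{m+1}$, then $T[-m]\in\cU[1]$, so $\Hom_R(T,hM)=0$ by \eqref{e:adjunction}. If $T\in\cT_{m+2}$, then $T[-m-1]\in\cU[1]$. As $(\tau^{>m}M)[-1]\in\cD^{\ge m+2}$, the triangle \eqref{e:triangle} yields an injection
\[
\Ext^1_R(T,hM)\cong\Hom_\cD(T[-m-1],(hM)[-m])\longrightarrow\Hom_\cD(T[-m-1],M)=0 .
\]
Thus $hM\in\TFT_m$. Next, $h$ is the directed union, over $J\in\cB_m$, of its subfunctors
\[
\Hom_R(R/J,h(-))\cong\Hom_\cD(K(J)[-m],-)\cong\Hom_\cH(H_\cH(K(J)[-m]),-).
\]
Each of them commutes with direct limits by (D1), hence so does $h$.

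(ii)\enspace The triangle \eqref{e:truncation} for $X=B[-m]$ gives an exact sequence
\[
H^mX'\longrightarrow B\longrightarrow hWB\longrightarrow H^{m+1}X'\longrightarrow0
\]
with $H^mX'\in\cT_{m+1}$ and $H^{m+1}X'\in\cT_{m+2}\subseteq\cT_{m+1}$. Since $B\in\TFT_m$, the first map is zero and the resulting short exact sequence splits. So $H^{m+1}X'$ is a summand of $hWB\in\cF_{m+1}$, and it vanishes.

(iii)\enspace By (i) and (ii), the direct systems in $\TFT_m$ are, up to isomorphism, exactly the images under $h$ of the direct systems in $\cH$. As $h$ commutes with direct limits, both assertions follow, the second one by \eqref{e:adjunction}.
\end{proof}

\begin{lem}\label{l:counit}
The following hold, the orthogonal being taken in $\cH$.
\begin{enumerate}
\item[(i)] $(\lperp\cH_{m+1},\cH_{m+1})$ is a torsion pair of finite type in $\cH$.
\item[(ii)] For $P\in\lperp\cH_{m+1}$, the counit gives an exact sequence
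\begin{equation}\label{e:ses}
0\longrightarrow L\longrightarrow WhP\overset{\varepsilon_P}{\longrightarrow}P\longrightarrow0
\end{equation}
in which $L\in\cH_{m+2}$. Moreover, $\Hom_\cH(L,-)\cong\Ext^1_\cH(P,-)$ on $\cH_{m+2}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i)\enspace Let $M\in\cH$ and $M'=\tau^{>m}M$. By \eqref{e:HHZ}, $M'\in\cU\cap\cD^{\ge m+1}$. Applying $H_\cH$ to \eqref{e:triangle}, we get an exact sequence
\[
0\longrightarrow H_\cH(M'[-1])\longrightarrow WhM\overset{\varepsilon_M}{\longrightarrow}M\longrightarrow H_\cH(M')\longrightarrow0 .
\]
Its last term is in $\cH_{m+1}$ by Proposition~\ref{p:subhearts}(ii). Since $h$ vanishes on $\cH_{m+1}$, the adjunction shows that $WhM$, and so its quotient $\im\varepsilon_M$, lies in $\lperp\cH_{m+1}$. Hence we have a torsion pair, which is of finite type by Proposition~\ref{p:subhearts}(i).

(ii)\enspace For $M=P$, the epimorphism $P\to H_\cH(P')$ is zero. So $\varepsilon_P$ is an epimorphism and $P'\in\cU[1]$. Thus $P'[-1]\in\cU\cap\cD^{\ge m+2}$, and $L=H_\cH(P'[-1])\in\cH_{m+2}$ by Proposition~\ref{p:subhearts}(ii). For $N\in\cH_{m+2}$ we have $N[1]\in\cD^{\ge m+1}$, so that, naturally in $N$,
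\[
\Hom_\cH(L,N)\cong\Hom_\cD(P',N[1])\cong\Hom_\cD(P,N[1])\cong\Ext^1_\cH(P,N). \qedhere
\]
\end{proof}

\subsection{The recursive characterisation}
A filtration of \emph{length $l+1$} in the sense of \cite{MP21} is weakly bounded below $-l-1$ and empty in positive degrees. For $m=-l-1$ we have $\cH_{m+1}=\cH_{-l}$ and $WB=H_\cH(B[l+1])$, and \eqref{e:ses} is the functorial sequence of \cite[Lemma~6.1(iii)]{MP21}. In that case the following statement is \cite[Theorem~6.8]{MP21}.

\begin{thm}\label{t:main}
Let $\Phi$ be a Thomason filtration which is weakly bounded below $m$. Its heart $\cH=\cH^\#$ is a locally coherent Grothendieck category if and only if:
\begin{enumerate}
\item the Grothendieck category $\cH_{m+1}$ is locally coherent;
\item $\Ext^1_\cH(WB,-)$ commutes with direct limits in $\cH_{m+1}$ whenever $B\in\fp(\TFT_m)$;
\item $\Ext^1_\cH(WB,-)$ commutes with direct limits in $\lperp\cH_{m+1}$ whenever $B\in\fp(\TFT_m)$;
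\item the kernel $L$ in \eqref{e:ses} belongs to $\fp(\cH)$ whenever $P\in\fp(\lperp\cH_{m+1})$;
\item $(\lperp\cH_{m+1},\cH_{m+1})$ restricts to $\fp(\cH)$.
\end{enumerate}
\end{thm}
\begin{proof}
By (D1), both $\cH$ and $\cH_{m+1}$ are locally finitely presented Grothendieck categories.

``$\Leftarrow$''\enspace We apply Theorem~\ref{t:criterion} to the torsion pair of Lemma~\ref{l:counit}, which restricts by~(5). Hypothesis (i) holds by (1) and Proposition~\ref{p:subhearts}(i). For hypothesis (ii), let $P\in\fp(\lperp\cH_{m+1})$ and consider \eqref{e:ses}. Its outer terms are in $\fp(\cH)$ by (4) and Lemma~\ref{l:fp}, hence so is $WhP$. Then $hP\in\fp(\TFT_m)$ by Lemma~\ref{l:adjunction}, so (2) and (3) apply to $Q=WhP$.

``$\Rightarrow$''\enspace Condition (1) follows from Proposition~\ref{p:subhearts}(i),(iii), and conditions (2) and (3) follow from Lemma~\ref{l:adjunction}(iii) and (G2).

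For (5), let $M\in\fp(\cH)$. On $\cH_{m+1}$ we have $\Hom_\cH(yM,-)\cong\Hom_\cH(M,-)$, so $yM\in\fp(\cH_{m+1})\subseteq\fp(\cH)$. By local coherence, $xM=\Ker(M\to yM)$ is finitely presented as well.

For (4), note that $P\in\fp(\cH)$ by (5) and Lemma~\ref{l:fp}. By (G2) and Lemma~\ref{l:counit}(ii), $\Hom_\cH(L,-)$ commutes with direct limits in $\cH_{m+2}$. Hence $L\in\fp(\cH_{m+2})\subseteq\fp(\cH)$.
\end{proof}

\begin{rem}
No upper bound on $\Phi$ was needed. Such a bound only ensures that the recursion terminates, because $\cH_k=0$ as soon as $\Phi(k)=\emptyset$.
\end{rem}

\end{document}
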